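\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Q}{\mathcal{Q}}
\renewcommand{\L}{\mathcal{L}}

\begin{document}
\title{Tidal deformations of horizons with arbitrary spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tide deforms the horizon of a black hole even when it induces no
field multipoles. Ribes Metidieri, Bonga and Krishnan measured this
deformation with the Weyl component $\Psi_2$ and obtained electric and
magnetic surficial Love numbers, to first order in the tide and without
coupling to the spin. Here we find the surficial response at every
subextremal spin. For a general stationary tide we give the linear Love
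numbers in closed form for all $(l,m)$. For axisymmetric tides, the only
stationary ones that leave a rotating horizon isolated, the result is
also exact in the strength of the tide. In that case we show that
analytic horizon geometries correspond one-to-one to triples consisting
of a mass, a spin and a spacetime without a black hole. The near horizon
metric is a two-soliton transform of that spacetime, whose curvature
reduces at linear order to the usual tidal moments. As the spin becomes
extremal, the axisymmetric response vanishes like $M^2-a^2$, while the
non-axisymmetric response has a non-zero limit.
\end{abstract}

\maketitle

\section{Introduction}

A body placed in an external gravitational field changes its shape and
also its own field. In general relativity these two responses are
measured by different quantities, the surficial and the field Love
numbers. For black holes the conservative field Love numbers vanish at
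linear order \cite{BP,DN,LCF,Chia}, and for axisymmetric tides this has
been extended to all orders \cite{Gur,GKR,BAL,KR}. The surficial Love
numbers do not vanish. They describe the horizon multipole moments
\cite{AEPV}, which are routinely extracted from numerical simulations.

Ribes Metidieri, Bonga and Krishnan \cite{RBK} proposed to read both the
tide and the surficial response from $\Psi_2$. A tide that grows like
$\Q_{lm}r^{l-2}Y_{lm}$ changes $\Psi_2$ on a Schwarzschild horizon by
$h'_l(2M)^{l-2}\Q_{lm}Y_{lm}$, with
\begin{equation}\label{eq:hprime}
 h'_l=\frac{(l-2)!\,(l+2)!}{(2l)!}
\end{equation}
for both parities. Their slowly spinning solution is the sum of a spin
perturbation and a tidal perturbation. It contains no term in the
product of the two, and none of higher order in the tide. Arbitrary spin
was left for future work, and the sequel \cite{RBK2}, which adds
infalling radiation, also assumes slow rotation.

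Other approaches cover parts of this problem. Without spin, the static
axisymmetric distorted black holes were classified by Geroch and Hartle
\cite{GH}, and shape Love numbers were computed in
Refs.~\cite{DL,LP}. With spin, the curvature of a perturbed horizon was
studied by Hartle \cite{Hartle} and by O'Sullivan and Hughes \cite{OH} at
first order in the tide, and by Poisson \cite{Poisson15} at first order in
both spin and tide. Linearly perturbed Kerr metrics are reconstructed in
Refs.~\cite{LCF,Cocco}. Exact rotating solutions are known for a Kerr
black hole in a \emph{static} Weyl background
\cite{Tomimatsu,Breton,AKNT,Shoom}. That family has no independent
magnetic tides and does not contain all stationary axisymmetric
deformations \cite{BAL}.

The work closest to our exact result is that of Ansorg and Hennig
\cite{AH}. They proved that a regular stationary axisymmetric black hole
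is, near its horizon, a B\"acklund transform of a seed without a black
hole, whose axis potential is a fractional linear function of the horizon
potential. Up to normalization this is our Eq.~\eqref{eq:inverse}, for
which we claim no novelty. They used the seed as an auxiliary device for
reaching the Cauchy horizon. To turn their relation into a response law,
one must know which seeds give regular black holes, how far the seed is
unique, and how it is related to the tidal moments. We answer these three
questions. The soliton method itself is classical
\cite{BZ,Neugebauer,HE80}, and we derive the version that we need.

Sec.~\ref{sec:prelim} defines the horizon data and the tidal moments.
Sec.~\ref{sec:near} constructs the near horizon metric, and
Sec.~\ref{sec:exact} solves the axisymmetric problem exactly.
Sec.~\ref{sec:nonaxi} treats non-axisymmetric tides at linear order, and
Sec.~\ref{sec:love} extracts the Love numbers. Conventions and one
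calculation are placed in the appendices.

Our results are summarized by one formula. Let
$\Gamma=r_+-ia\cos\theta$, let $\bar\eth$ be the spin-lowering operator of
the unit sphere, and let $\Theta$ be the linear combination of tidal
moments given in Eq.~\eqref{eq:Theta}. Then, on the horizon,
\begin{equation}\label{eq:main}
 \Psi_2\triangleq-\frac{M}{\Gamma^3}
 +\bar\eth^2\!\left[\frac{\Theta}{\Gamma\,(\Gamma-4r_+\Theta)}\right].
\end{equation}
i) For axisymmetric tides this is exact in both the spin and the tide, and
it accounts for every analytic axisymmetric Killing horizon with
$\kappa>0$ and $8\pi|J|<A$. ii) For all other stationary tides it holds to
first order in $\Theta$, at any subextremal spin. iii) It gives the
electric and magnetic surficial Love numbers in closed form for all
multipoles, and at all orders in axisymmetry. To our knowledge these are
new; the linear ones reduce to Eq.~\eqref{eq:hprime} at $a=0$. iv) It gives
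a non-perturbative bound showing that near-extremal horizons become rigid
against axisymmetric tides.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions}

\begin{definition}
A \emph{distorted black hole} is a real analytic vacuum spacetime,
considered in a neighborhood of a null surface
$\Delta\cong S^2\times\mathbb{R}$, with two commuting Killing fields. The
first, $\ell^a$, generates $\Delta$ and has surface gravity $\kappa>0$. The
second, $\varphi^a$, is a rotation of period $2\pi$ tangent to $\Delta$.
\end{definition}

Such a $\Delta$ is an isolated horizon. Axisymmetry is forced if a Killing
horizon rotates with respect to a stationary tide, because the stationary
Killing field then projects to a non-zero Killing field of the sphere of
generators \cite{Hawking}.

The horizon data are the degenerate metric $q_{ab}$ and the 1-form
$\omega_a$ defined by $\nabla_a\ell^b\triangleq\omega_a\ell^b$ for
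derivatives along $\Delta$. We use the following theorem of Moncrief,
Kr\"oncke and Petersen \cite{Moncrief,KP}. \emph{Analytic data invariant
along $\ell^a$, with $\ell^a\omega_a$ a positive constant, are induced on a
Killing horizon in an analytic vacuum spacetime, which is unique near the
horizon. In a canonical gauge, the Taylor coefficients of its metric are
covariant differential expressions in the data.} In particular, an axial
symmetry of the data extends to the spacetime.

\subsection{Mass, angular momentum and higher multipoles}

Let $A=4\pi R^2$ be the area. In the invariant coordinates of
Ref.~\cite{AEPV}, the metric of a cross-section is
\begin{equation}\label{eq:2metric}
 \frac{R^4}{X(\zeta)}\,d\zeta^2+X(\zeta)\,d\phi^2,\qquad -1\le\zeta\le1,
\end{equation}
with area form $R^2d\phi\wedge d\zeta$. The $\zeta$ component of $\omega_a$
can be removed by changing the foliation. Thus the data are encoded in
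\begin{equation}
 \Z=X+iY,\qquad Y'=-2R^2\varphi^a\omega_a,\qquad Y(1)=-Y(-1).
\end{equation}
The scalar curvature $-X''/R^4$ equals $-4\,\re\Psi_2$, and the curl of
$\omega_a$ is $2\,\im\Psi_2$. Hence
\begin{equation}\label{eq:psi2Z}
 \Psi_2\triangleq\frac{\Z''}{4R^4}.
\end{equation}
The angular momentum is $J=-\frac1{8\pi}\oint\varphi^a\omega_a=Y(1)/4$. The
data are analytic on the sphere exactly when $\Z$ is analytic on $[-1,1]$
and
\begin{equation}\label{eq:admissible}
 X>0\ \text{ on }(-1,1),\qquad \Z(\pm1)=\pm4iJ,\qquad \Z'(\pm1)=\mp2R^2 .
\end{equation}

We assume $8\pi|J|<A$. This holds for every stationary axisymmetric black
hole with trapped surfaces just inside its horizon \cite{HAC}. The
isolated horizon mass is $M=\sqrt{R^4+4J^2}/(2R)$. With $a=J/M$ we set
\begin{equation}\label{eq:params}
 \sigma=\sqrt{M^2-a^2},\quad r_+=M+\sigma=\frac{R^2}{2M},\quad
 b=\frac{a}{r_+}=\frac{2J}{R^2},\quad c=2\sigma=r_+(1-b^2),\quad
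 \Omega=\frac{a}{R^2},
\end{equation}
and we scale $\ell^a$ so that $\kappa=\sigma/R^2$. In Kerr,
$\zeta=\cos\theta$ and $\Psi_2=-M/\Gamma^3$ with $\Gamma=r-ia\cos\theta$. We
compare each horizon with the Kerr horizon of the same $A$ and $J$:
\begin{equation}\label{eq:khat}
 \widehat\Psi_2:=\Psi_2+\frac{M}{\Gamma^3}\triangleq
 \sum_{n,m}\widehat k_{nm}Y_{nm}(\zeta,\phi).
\end{equation}
The real and imaginary parts of $-R^2\widehat k_{n0}$ are the changes in the
shape and current multipoles of Ref.~\cite{AEPV}.

\subsection{Tidal moments}

A stationary tide in flat space is the Hessian of a complex harmonic
function, whose real and imaginary parts give the electric and magnetic
Weyl tensors. With $N_l=\sqrt{(l+2)!/(l-2)!}$, a single multipole has, in
the Kinnersley tetrad,
\begin{equation}\label{eq:flat}
 \Psi_2=\Q_{lm}r^{l-2}Y_{lm},\qquad
 \Psi_0=\frac{2N_l\Q_{lm}}{l(l-1)}\,r^{l-2}\,{}_2Y_{lm},\qquad
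 \Psi_4=\frac{N_l\Q_{lm}}{2l(l-1)}\,r^{l-2}\,{}_{-2}Y_{lm}.
\end{equation}
On Kerr, $\Q_{lm}$ denotes the amplitude of the stationary Teukolsky mode
\cite{Teukolsky} that is regular on the future horizon and has this leading
behavior at large $r$. This is the standard definition \cite{LCF}. The
Teukolsky--Starobinsky identities allow us to use either $\Psi_0$ or
$\Psi_4$. In the notation of Ref.~\cite{RBK},
$\widehat k^\infty_{lm}=c^{l-2}\Q_{lm}$. We collect the moments into a
function of spin weight two,
\begin{equation}\label{eq:Theta}
 \Theta=\sum_{l\ge2}\sum_m\frac{h'_l}{N_l}\,c^l\,\Pi_{lm}\Q_{lm}\,
 {}_2Y_{lm}(\zeta,\phi),\qquad
 \Pi_{lm}=\prod_{j=1}^{l}\Big(1+\frac{iam}{j\sigma}\Big).
\end{equation}
Beyond linear order, the separation of a field into a black hole and a
tide requires a further definition. We give it in
Sec.~\ref{sec:moments}.

\section{Constructing the near horizon spacetime}\label{sec:near}

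\subsection{The field equations}

Let $K_1,K_2$ be commuting Killing fields spanning a rotation with an axis,
and let $G_{AB}=K_A\cdot K_B$. In Weyl coordinates a vacuum metric is
\begin{equation}
 ds^2=G_{AB}\,dx^Adx^B+W(d\rho^2+dz^2),\qquad \det G=-\rho^2 .
\end{equation}
The complex potentials of Kinnersley and Chitre \cite{KC} are defined, up
to imaginary constants, by
\begin{equation}
 dH_{AB}=-\iota_{K_A}(dK_B+i\star dK_B),\qquad \re H=G,\qquad
 H_{12}-H_{21}=2iz .
\end{equation}
Let $\varepsilon$ be the antisymmetric matrix with $\varepsilon_{12}=1$. We
write $\langle\psi,\chi\rangle=\psi^\dagger\varepsilon\chi$, and
$C^\sharp=\varepsilon^{-1}C^\dagger\varepsilon$ for the corresponding adjoint.
Put
\begin{equation}
 U=\tfrac i2H\varepsilon,\qquad B=U+U^\sharp=z+iG\varepsilon,\qquad
 \xi=z+i\rho .
\end{equation}
The Einstein equations for $G$ are equivalent to the self-duality
equations \cite{KC,HE80}
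\begin{equation}\label{eq:field}
 (B-\xi)U_\xi=0=(B-\bar\xi)U_{\bar\xi},\qquad \tr U=z,\qquad
 \det(w-B)=(w-\xi)(w-\bar\xi),
\end{equation}
where subscripts denote derivatives and $w$ is a parameter. The remaining
equation is the quadrature
\begin{equation}\label{eq:W}
 \partial_\xi\ln W=\frac{\det G_\xi}{\partial_\xi\rho^2}.
\end{equation}

On a horizon, in the basis $(\ell,\varphi)$, the potentials $H_{\ell B}$ are
imaginary constants, $H_{\varphi\varphi}=\Z$ and $z=\kappa R^2\zeta$
(Appendix~\ref{app:conv}). For $K=\mu\varphi+\mu'\ell$ with constant
$\mu,\mu'$, it follows that
\begin{equation}\label{eq:HKK}
 H_{KK}\triangleq\mu^2H_{\varphi\varphi}-2i\mu\mu'z+i\,\text{const}.
\end{equation}

The equations \eqref{eq:field} have the linear system
\begin{equation}\label{eq:linear}
 d\psi=(w-B)^{-1}dU\,\psi,\qquad\text{that is,}\qquad
 \psi_\xi=\frac{U_\xi\psi}{w-\xi},\quad
 \psi_{\bar\xi}=\frac{U_{\bar\xi}\psi}{w-\bar\xi}.
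\end{equation}
Its curvature is $(w-B)^{-1}dU^\sharp\wedge(w-B)^{-1}dU$, which involves only
the products $(U_\xi)^\sharp U_\xi$ and $(U_{\bar\xi})^\sharp U_{\bar\xi}$.
These vanish, because an eigenvector of the self-adjoint matrix $B$ with a
non-real eigenvalue is null. So Eq.~\eqref{eq:linear} is integrable. For
real $w$ it also gives
\begin{equation}\label{eq:conserved}
 d\langle\psi,(w-B)\psi\rangle
 =\langle\psi,(dU^\sharp+dU-dB)\psi\rangle=0 .
\end{equation}
We call a solution \emph{real} if this constant is zero.

\subsection{The tidal environment}

\begin{definition}
A \emph{tidal environment} is an analytic vacuum spacetime, with a timelike
Killing field $K_1$ and a commuting rotation $K_2$, considered in a
neighborhood of the segment $|z|\le\sigma$ of a regular axis. It is
\emph{normalized} if its axis potential $\E(z)=-H_{11}(\rho=0,z)$ satisfies
$\E(\pm\sigma)=1$.
\end{definition}

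On the axis we have (Appendix~\ref{app:conv})
\begin{equation}\label{eq:axis}
 H=\begin{pmatrix}-\E&2iz\\0&0\end{pmatrix},\qquad W=\frac1{\re\E},\qquad
 \Psi_2=\frac14\E''(z),
\end{equation}
and $z$ is an affine parameter along the axial null rays. Every analytic
$\E$ with $\re\E>0$ is the axis potential of exactly one environment
\cite{HE81}.

Rescaling the metric, changing $K_1$ to another combination of $K_1$ and
$K_2$, and shifting the twist potential produce the changes
\begin{equation}\label{eq:gauge}
 z\to\mu_1z,\qquad \E\to\mu_2\E+i(\mu_3+\mu_4z),
\end{equation}
with real constants and $\mu_1,\mu_2>0$. An environment can therefore be
normalized exactly when $\re\E(\sigma)=\re\E(-\sigma)$. This is the
stationary version of the equilibrium condition of Ref.~\cite{GH}.

The coefficients of Eq.~\eqref{eq:linear} are analytic in $(\rho^2,z)$ away
from the point $(\rho,z)=(0,w)$. On the axis the system says that $\psi^2$
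is constant and that $\partial_z[(w-z)\psi^1]=-\frac i2\E'\psi^2$. Up to
scale, its solutions are
\begin{equation}\label{eq:axissol}
 \psi=\begin{pmatrix}p\\1\end{pmatrix},\qquad p=\frac{s-i\E/2}{w-z},
\end{equation}
with $s$ constant, together with $\psi=(1/(w-z),0)^T$, which we label
$s=\infty$. For finite $s$ the constant in Eq.~\eqref{eq:conserved} is
$-2i\,\im s$. The real solutions are thus those with
$s\in\mathbb{R}\cup\{\infty\}$.

\subsection{Adding a black hole}

\begin{lemma}[Two-soliton transform]\label{lem}
Let $\psi_\pm$ be real solutions of Eq.~\eqref{eq:linear} with
$w=\pm\sigma$. Where $\Lambda=(\psi_+,\psi_-)$ is invertible, put
$C=\Lambda\,\mathrm{diag}(\sigma,-\sigma)\Lambda^{-1}$. Then
\begin{equation}\label{eq:transform}
 \widetilde H=H-2iC\varepsilon,\qquad \widetilde G=\re\widetilde H,\qquad
 \widetilde W=W_0\,|\xi^2-\sigma^2|\,|\det\Lambda|^2\,W
\end{equation}
is a vacuum solution for any constant $W_0>0$.
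\end{lemma}

\begin{proof}
We have $\widetilde U=U-C$ and $\widetilde B=B-C-C^\sharp$, with $\tr C=0$ and
$C^2=\sigma^2$. Equation~\eqref{eq:linear} gives
$\Lambda_\xi=U_\xi(C-\xi)^{-1}\Lambda$. Hence
$C_\xi=[U_\xi(C-\xi)^{-1},C-\xi]$, or
\begin{equation}\label{eq:Utilde}
 \widetilde U_\xi=(\xi-C)U_\xi(\xi-C)^{-1},
\end{equation}
and likewise for $\bar\xi$. Next we claim that
\begin{equation}\label{eq:CB}
 C^\sharp B+BC=C^\sharp C+\sigma^2 .
\end{equation}
Between $\psi_j$ and $\psi_k$, with $w_\pm=\pm\sigma$, the two sides give
$(w_j+w_k)\langle\psi_j,B\psi_k\rangle$ and
$(w_jw_k+\sigma^2)\langle\psi_j,\psi_k\rangle$. Both vanish for $j\ne k$, and
they agree for $j=k$ by reality. Equation~\eqref{eq:CB} is equivalent to
$(w-C^\sharp)(w-\widetilde B)=(w-B)(w+C)$, and so
\begin{equation}
 (w-C^\sharp)(w-\widetilde B)(w-C)=(w^2-\sigma^2)(w-B).
\end{equation}
Taking determinants gives the last of Eqs.~\eqref{eq:field} for
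$\widetilde U$. Setting $w=\xi$ or $\bar\xi$ and using
Eq.~\eqref{eq:Utilde} gives the first two, and $\tr\widetilde U=z$. The
formula for $\widetilde W$ is verified in Appendix~\ref{app:W}.
\end{proof}

Take $\psi_\pm$ on the segment $|z|<\sigma$ of an environment in the form
\eqref{eq:axissol}, with finite real constants $s_\pm$, and write
$z=\sigma\zeta$. There
\begin{equation}\label{eq:Caxis}
 C=\frac{\sigma}{p_+-p_-}
 \begin{pmatrix}p_++p_-&-2p_+p_-\\2&-p_+-p_-\end{pmatrix},\qquad
 p_+-p_-=\frac{\E+i(s_++s_-)+i(s_+-s_-)\zeta}{i\sigma(1-\zeta^2)} .
\end{equation}
Since $\re\E>0$, $\Lambda$ is invertible on the open segment, and
$\widetilde H$ is analytic in $(\rho^2,z)$ near it. On the segment,
\begin{equation}\label{eq:Htilde}
 \widetilde H_{22}=\frac{4\sigma^2(1-\zeta^2)}
 {\E+i(s_++s_-)+i(s_+-s_-)\zeta},\qquad
 -\widetilde H_{11}=\E+\frac{4i\sigma}{p_-^{-1}-p_+^{-1}} .
\end{equation}
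By Eq.~\eqref{eq:Utilde}, the image of $\widetilde U_z$ there is spanned by
$(z-C)(1,0)^T\propto(s_+-s_-,2\sigma)^T$. By Eq.~\eqref{eq:field}, this
vector is annihilated by $\widetilde G\varepsilon$. Therefore
\begin{equation}\label{eq:rod}
 k^A\widetilde G_{AB}=0=k^A\partial_z\widetilde H_{AB}\quad\text{at }\rho=0,
 \qquad k=2\sigma K_1+(s_--s_+)K_2 .
\end{equation}

\subsection{Example: The Kerr spacetime}

For Minkowski space, $\E=1$. With $S_\pm=|\xi\mp\sigma|$, the solutions are
\begin{equation}
 \psi^1_\pm=\pm\frac{s_\pm-i/2}{S_\pm},\qquad
 \psi^2_\pm=1+i\Big(s_\pm-\frac i2\Big)\Big(\frac{\sigma\mp z}{S_\pm}-1\Big).
\end{equation}
Choose $s_\pm=\mp b/2$ and write $S_\pm=r-M\mp\sigma\cos\theta$. Then
Eq.~\eqref{eq:transform} gives $-\widetilde H_{11}=1-2M/(r-ia\cos\theta)$, the
Ernst potential of Kerr. We now show that the same constants work in
every normalized environment.

\section{Tidally deformed black hole spacetime}\label{sec:exact}

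\subsection{The horizon geometry}

\begin{theorem}\label{thm:exact}
(a) Let $|a|<M$, and take any normalized environment with
$\sigma=\sqrt{M^2-a^2}$. Its transform \eqref{eq:transform}, with
$s_\pm=\mp b/2$ and $W_0=r_+^2/\sigma^2$, is the exterior of a distorted
black hole of mass $M$ and angular momentum $Ma$. The rotation is
$\varphi=K_2-2aK_1$, the generator is $\ell=K_1+\Omega\varphi$, and
\begin{equation}\label{eq:law}
 \Z(\zeta)=\frac{4M^2(1-\zeta^2)}{\E(\sigma\zeta)-ib\zeta}+4iJ\zeta .
\end{equation}
(b) Every distorted black hole with $8\pi|J|<A$ arises in this way from
exactly one triple $(M,a,\E)$.

(c) Suppose that such a black hole is a two-soliton transform of any
environment, normalized or not, with its horizon on the segment between
the two solitons. Then that environment is the one in (b), up to the
changes \eqref{eq:gauge}.
\end{theorem}

\begin{proof}
(a) The basis $(\ell,\varphi)$ has unit determinant relative to
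$(K_1,K_2)$, so it has the same Weyl coordinates. Using
$1-2a\Omega=\sigma/M$, we find
\begin{equation}
 2M\ell=2\sigma K_1+bK_2=k,\qquad K_2=\frac\sigma M\varphi+2a\ell .
\end{equation}
By Eq.~\eqref{eq:rod}, the $\widetilde H_{\ell B}$ are imaginary constants on
the segment, so Eq.~\eqref{eq:HKK} applies to the transform. It gives
\begin{equation}
 \widetilde H_{\varphi\varphi}=\frac{M^2}{\sigma^2}\widetilde H_{22}
 +4iMa\zeta+i\,\text{const}.
\end{equation}
By Eq.~\eqref{eq:Htilde} this is the function \eqref{eq:law}, once the
constant is dropped. Equations~\eqref{eq:axis}, \eqref{eq:transform} and
\eqref{eq:Caxis} also give $\sigma^2\widetilde W\,\re\Z=4M^2r_+^2=R^4$, in
agreement with Eq.~\eqref{eq:2metric}.

The function \eqref{eq:law} is analytic on $[-1,1]$ and has positive real
part inside, because $\re\E>0$. It takes the values $\pm4iJ$ at the poles.
Since $1+b^2=2M/r_+$,
\begin{equation}
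 \Z'(\pm1)=\mp\frac{8M^2}{1\mp ib}+4iJ=\mp2R^2 .
\end{equation}
Thus Eq.~\eqref{eq:admissible} holds. By the theorem quoted in
Sec.~\ref{sec:prelim}, there is a distorted black hole with these data and
with $\kappa=\sigma/R^2$.

It remains to identify this black hole with the transform. Since
$\kappa\ne0$, the function $u=\rho^2$ has a simple zero on $\Delta$ away from
the poles. So $(u,z)$ are analytic coordinates on the space of Killing
orbits there. In both spacetimes, $F=H_{\varphi\varphi}$ is analytic in
$(u,z)$ and solves the Ernst equation
\begin{equation}
 (\re F)\big[4(uF_u)_u+F_{zz}\big]=4uF_u^2+F_z^2 .
\end{equation}
Expand $F=\sum_jF_j(z)u^j$. At order $u^j$ the equation expresses
$4(j+1)^2(\re F_0)F_{j+1}$ through $F_0,\dots,F_j$. The two potentials have
the same $F_0$, so they coincide. The ratio
$G_{\ell\varphi}/G_{\varphi\varphi}$ follows from $F$ by a quadrature, and it
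vanishes at $u=0$ in both cases. Then $G_{\ell\ell}$ follows from $\det G$.
Finally $W$ follows from Eq.~\eqref{eq:W} and its horizon value, which we
have matched. The metrics therefore agree near the open segment, and by
analytic continuation in the exterior near $\Delta$.

(b) The area and angular momentum fix $M$ and $a$, and Eq.~\eqref{eq:law}
forces
\begin{equation}\label{eq:inverse}
 \E(\sigma\zeta)=ib\zeta+\frac{4M^2(1-\zeta^2)}{\Z-4iJ\zeta}.
\end{equation}
By Eq.~\eqref{eq:admissible}, the denominator has positive real part on
$(-1,1)$ and simple zeros at $\zeta=\pm1$. So $\E$ is analytic on the closed
segment and has positive real part inside. At the ends,
$\E(\pm\sigma)=\pm ib+4M^2/(R^2\pm2iJ)=1$. Hence $\E$ defines a normalized
environment. Its transform has the given horizon data, so it is the given
black hole.

(c) The constants $s_\pm$ must be finite. If only one is infinite, $C_{12}$
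diverges at an end of the segment. If both are, it diverges on the whole
segment. But $H$ is bounded at a regular horizon. So
Eq.~\eqref{eq:Htilde} holds. We fix the sign of $K_2$ so that $z$ increases
with the invariant coordinate, which then equals $z/\sigma$.

Write $K_2=\mu\varphi+\mu'\ell$. By Eq.~\eqref{eq:HKK},
$\widetilde H_{22}-\mu^2\Z$ is imaginary and linear in $\zeta$. Since
$\widetilde H_{22}$ vanishes at both poles,
$\widetilde H_{22}=\mu^2(\Z-4iJ\zeta)$. Comparing Eqs.~\eqref{eq:Htilde} and
\eqref{eq:inverse}, the two axis potentials, as functions of $\zeta$, differ
by a positive factor and an imaginary linear function. This is
Eq.~\eqref{eq:gauge}.
\end{proof}

For $a=0$ and real $\E$, Eq.~\eqref{eq:law} is the horizon geometry of
Geroch and Hartle \cite{GH}. The theorem is local. The metric
\eqref{eq:transform} extends as far as the environment is regular and
$\det\Lambda\ne0$, and singularities can occur farther out \cite{Shoom}.

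\subsection{The curvature along the axis}

Continue $\psi_\pm$ through $\rho>0$ to the axis above the horizon, where
$z>\sigma$. The constant $s_-$ is unchanged, since $z=\sigma$ is a regular
point of its linear system. The solution $\psi_+$ acquires a new real
constant. The vector $k$ of Eq.~\eqref{eq:rod} must now be proportional to
$\varphi$, and this fixes the new constant to be $s_-+\sigma/a=1/(2b)$. (For
$a=0$ it is $\infty$.) With $r=z+M$, the second of Eqs.~\eqref{eq:Htilde}
then gives
\begin{equation}\label{eq:upper}
 -\widetilde H_{11}=\frac{(r-2M)\E-ia}{r-ia\E},\qquad
 \Psi_2=\frac14\frac{d^2}{dr^2}\,\frac{(r-2M)\E-ia}{r-ia\E}.
\end{equation}
The potential tends to $\E$ as $M\to0$ at fixed $r$, so the environment is
what remains when the black hole is made small. For $a=0$ the formula is
linear in $\E$, and the curvature on the axis has no nonlinear corrections.

\subsection{The tidal moments of the environment}\label{sec:moments}

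The function $\E-1$ vanishes at both ends of the segment, so it can be
expanded in the polynomials ${}_2Y_{l0}(\zeta)$. We define the tidal moments
of an environment, at any strength, by
\begin{equation}\label{eq:moments}
 \E(\sigma\zeta)=1-4\Theta(\zeta),
\end{equation}
with $\Theta$ given by the $m=0$ terms of Eq.~\eqref{eq:Theta}. By
Eq.~\eqref{eq:axis}, these moments are linear in the curvature of the
environment on its axis. The $l$th term of that curvature is a polynomial
with leading part $\Q_{l0}Y_{l0}(1)z^{l-2}$.

On axisymmetric functions of spin weight two,
$\bar\eth^2f=[(1-\zeta^2)f]''$. Equations~\eqref{eq:psi2Z} and \eqref{eq:law}
therefore give
\begin{equation}\label{eq:exactpsi2}
 \Psi_2\triangleq\frac1{4r_+}\,\bar\eth^2\frac{1}{\Gamma-4r_+\Theta}.
\end{equation}
Subtracting the Kerr value, obtained at $\Theta=0$, yields
Eq.~\eqref{eq:main}.

We must still show that, at linear order, the moments in
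Eq.~\eqref{eq:moments} are the Teukolsky amplitudes. Let $\bar\eth_q$ be the
spin-lowering operator of the metric \eqref{eq:2metric}, in the
normalization of Ref.~\cite{RBK}. In a time-independent tetrad adapted to
the cross-sections, one Newman--Penrose equation and two Bianchi identities
read
\begin{equation}
 \kappa\lambda\triangleq\bar\eth_q\pi+\pi^2,\qquad
 \kappa\Psi_3\triangleq(\bar\eth_q+3\pi)\Psi_2,\qquad
 2\kappa\Psi_4\triangleq(\bar\eth_q+5\pi)\Psi_3-3\lambda\Psi_2 .
\end{equation}
Eliminating $\lambda$ and $\pi$ gives the identity that underlies the type D
equation of Ref.~\cite{DLP},
\begin{equation}\label{eq:typeD}
 \kappa^2\Big(\Psi_4-\frac{2\Psi_3^2}{3\Psi_2}\Big)\triangleq
 -\frac32\Psi_2^{4/3}\,\bar\eth_q^2\Psi_2^{-1/3}.
\end{equation}
The left side is invariant under null rotations about $\ell^a$. Its
linearization about Kerr is the Teukolsky scalar $\widehat\Psi_4$ in the
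Hartle--Hawking tetrad. With the phase of that tetrad,
$\bar\eth_q^2f=(1-\zeta^2)f''/(2\Gamma^2)$ on axisymmetric scalars. Hence
\begin{equation}
 \Gamma^4\widehat\Psi_4\triangleq\frac{1-\zeta^2}{4\kappa^2\Gamma^2}
 \big(\Gamma^4\widehat\Psi_2\big)''
 =\frac{1-\zeta^2}{4\kappa^2}\big[(1-\zeta^2)\Theta\big]''''.
\end{equation}
Here we inserted $\widehat\Psi_2=[(1-\zeta^2)\Theta/\Gamma^2]''$ and used
$[\Gamma^4(f/\Gamma^2)'']''=\Gamma^2f''''$, which holds because $\Gamma$ is
linear in $\zeta$.

For a single $l$ the right side is $N_l^2\Theta/(4\kappa^2)$, a pure
harmonic. The only regular solution of the corresponding radial Teukolsky
equation is $\Delta_K^2P_l''(y)$, where $\Delta_K=r^2-2Mr+a^2$ and
$y=(r-M)/\sigma$. Using $P_l''(1)=N_l^2/8$, we find in the Kinnersley tetrad
\begin{equation}
 \Gamma^4\widehat\Psi_4=\frac{\Delta_K^2}{2\sigma^2}\,P_l''(y)\,
 \frac{h'_l}{N_l}\,c^l\Q_{l0}\,{}_{-2}Y_{l0}.
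\end{equation}
The leading coefficient of $P_l''$ is $(2l)!/[2^l\,l!\,(l-2)!]$. At large
$r$ we therefore recover Eq.~\eqref{eq:flat}, including its normalization.
So the two definitions of $\Q_{l0}$ agree at every spin.

\section{Non-axisymmetric perturbations of the horizon}\label{sec:nonaxi}

A stationary tide with $am\ne0$ shears the horizon, which is then no longer
isolated. Its expansion still vanishes at first order, because the
Raychaudhuri equation reduces to $(D-\kappa)\theta_{(\ell)}=0$, and
$D=im\Omega$ on a stationary mode.

We continue to measure the response by $\Psi_2$. In any tetrad that reduces
to the principal tetrad of Kerr, $\Psi_2$ agrees to first order with the
Coulomb eigenvalue of the Weyl tensor. We use ingoing Kerr coordinates in
which $\zeta$ and $\phi-\Omega v$ remain constant along the perturbed
generators. A relabeling of the generators is not stationary when
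$m\Omega\ne0$, and the background $\Psi_2$ does not depend on $v$. So
$\widehat\Psi_2$ is gauge invariant. In the presence of shear it is not
simply the perturbed curvature of a cross-section, which is the quantity
studied in Refs.~\cite{Hartle,OH}.

\begin{theorem}\label{thm:linear}
For every stationary linear tide on a Kerr black hole with $|a|<M$, at fixed
area and angular momentum,
\begin{equation}\label{eq:linearlaw}
 \widehat\Psi_2\triangleq\bar\eth^2\Big(\frac{\Theta}{\Gamma^2}\Big).
\end{equation}
\end{theorem}

\begin{proof}
A regular perturbation is determined by its Teukolsky scalar up to gauge and
to changes of $M$ and $J$ \cite{Wald}. The case $m=0$ thus follows from
Sec.~\ref{sec:moments}. The case $a=0$ then follows by rotational
invariance.

Let $am\neq0$. Choose a tetrad on the perturbed horizon with $\ell^a$ along
the generators and $m^a$ tangent to the horizon, reducing to the
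Hartle--Hawking tetrad in the background. Then $\ell^a$ is geodesic and
expansion-free to first order, while $\Psi_0,\Psi_1,\Psi_3$ and $\lambda$ are
of first order. Two of the Bianchi identities reduce to
\begin{subequations}
\begin{align}
 (D-\kappa)\Psi_1&\triangleq(\bar\delta+\pi-4\alpha)\Psi_0
 =\frac{\Gamma^2}{\sqrt2}\,\L_2\big(\Gamma^{-3}\Psi_0\big),\\
 D\widehat\Psi_2&\triangleq(\bar\delta+2\pi-2\alpha)\Psi_1
 =\frac1{\sqrt2\,\Gamma}\,\L_1\Psi_1,
\end{align}
\end{subequations}
with the operators $\L_s$ and the spin coefficients of
Appendix~\ref{app:conv}.

With $g=\tan^m(\theta/2)$, we have, as operators,
$\L_1=-g^{-1}\partial_\zeta\,g\sin\theta$ and
$\L_2=-(g\sin\theta)^{-1}\partial_\zeta\,g\sin^2\theta$. Also
$\Gamma^{-1}\partial_\zeta\Gamma^2\partial_\zeta\Gamma^{-1}=\partial_\zeta^2$.
It follows that
$\Gamma^{-1}\L_1\Gamma^2\L_2\Gamma^{-1}=\L_1\L_2=\bar\eth^2$, and so
\begin{equation}\label{eq:bianchi}
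 D(D-\kappa)\widehat\Psi_2\triangleq
 \frac12\,\bar\eth^2\Big(\frac{\Psi_0}{\Gamma^2}\Big).
\end{equation}

Put $\nu=am/\sigma$, so that $D=i\nu\kappa$, and let $x=(r-r_+)/c$. The
stationary Teukolsky mode that is regular on the future horizon is, in the
Kinnersley tetrad \cite{Poisson04,Chia},
\begin{equation}
 \Psi_0=A_{lm}\,\frac{{}_2F_1(-l-2,\,l-1;\,i\nu-1;\,-x)}{x^2(1+x)^2}\;
 {}_2Y_{lm}(\zeta,\phi).
\end{equation}
The hypergeometric function is a polynomial with leading term
\begin{equation}
 \frac{(2l)!}{(l-2)!}\,\frac{x^{l+2}}{i\nu(i\nu-1)\,l!\,\Pi_{lm}} .
\end{equation}
Matching to Eq.~\eqref{eq:flat} gives
$A_{lm}=2i\nu(i\nu-1)(h'_l/N_l)\,c^{l-2}\Pi_{lm}\Q_{lm}$. At the horizon, the
boost to the Hartle--Hawking tetrad multiplies $\Psi_0$ by
$\kappa^2c^2x^2(1+x)^2$. Therefore
\begin{equation}
 \Psi_0\triangleq2D(D-\kappa)\Theta .
\end{equation}
We insert this in Eq.~\eqref{eq:bianchi} and cancel the non-zero factor
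$D(D-\kappa)$.
\end{proof}

The derivations for $m=0$ and $m\ne0$ are independent: the first uses the
exact solution and $\Psi_4$, the second uses $\Psi_0$. That they produce the
same formula is a check on both.

\section{The surficial Love numbers}\label{sec:love}

\subsection{Linear response at arbitrary spin}

Spin couples different multipoles, so the Love numbers form a matrix,
\begin{equation}
 \widehat k_{nm}=\sum_lh^m_{nl}\,c^{l-2}\Q_{lm}.
\end{equation}
Integrating Eq.~\eqref{eq:linearlaw} by parts against $\bar Y_{nm}$ gives
$\widehat k_{0m}=\widehat k_{1m}=0$ and, for $n\ge2$,
\begin{equation}\label{eq:love}
 h^m_{nl}=h'_l\,\frac{N_n}{N_l}\,(1-b^2)^2\,\Pi_{lm}\,\mathcal I^m_{nl},
 \qquad
 \mathcal I^m_{nl}=\oint\frac{{}_2\bar Y_{nm}\;{}_2Y_{lm}}{(1-ib\zeta)^2}\,
 d\zeta\,d\phi .
\end{equation}
At $a=0$ this is $h'_l\delta_{nl}$, the result of Ref.~\cite{RBK}. The
response is complex linear, so the equality of the electric and magnetic
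Love numbers found there persists at all spins.

The integral can be evaluated. Write
${}_2Y_{lm}=\sqrt{\varpi/2\pi}\;\mathsf p_l(\zeta)e^{im\phi}$, where
$\varpi=(1-\zeta)^{|m+2|}(1+\zeta)^{|m-2|}$ and $\mathsf p_l$ is the
orthonormal Jacobi polynomial of degree $l-\max(2,|m|)$ for this weight. Let
$\mathsf q_n(w)=\int_{-1}^1\varpi\,\mathsf p_n\,d\zeta/(w-\zeta)$ be the Jacobi
function of the second kind. For $l\le n$, the polynomial
$[\mathsf p_l(\zeta)-\mathsf p_l(w)]/(w-\zeta)$ is orthogonal to $\mathsf p_n$.
Hence $\int\varpi\,\mathsf p_n\mathsf p_l\,d\zeta/(w-\zeta)
=\mathsf p_l(w)\mathsf q_n(w)$, and differentiation gives
\begin{equation}\label{eq:closed}
 \mathcal I^m_{nl}=-w^2\frac{d}{dw}
 \Big[\mathsf p_{\min(n,l)}(w)\,\mathsf q_{\max(n,l)}(w)\Big]_{w=-ir_+/a}.
\end{equation}
For the quadrupole, Euler's integral gives
\begin{equation}
 h^m_{22}=\frac{(1-b^2+imb)(1-b^2+2imb)}{(1+ib)^2}\;
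 {}_2F_1\Big(2,\,3-m;\,6;\,\frac{2ib}{1+ib}\Big),
\end{equation}
and in particular
\begin{equation}
 h^0_{22}=\frac{15(1-b^2)^2}{2b^5}
 \Big[b+\frac23b^3-(1+b^2)\arctan b\Big].
\end{equation}

For $m=0$, $h^0_{nl}$ is real when $n-l$ is even and imaginary when it is
odd. An electric tide then induces shape multipoles of its own parity in
$\zeta$ and current multipoles of the opposite parity. To first order in
$\chi=a/M$, for example, $h^0_{32}=i\sqrt{5/7}\,\chi$ and
$h^m_{22}=1+\frac76im\chi$. These are the leading spin--tide couplings, which
a superposition of spin and tidal perturbations omits.

The response can also be inverted. The operator $\bar\eth^2$ maps functions
of spin weight two bijectively onto the harmonics with $n\ge2$, and no
$\Pi_{lm}$ vanishes. Thus
\begin{equation}
 \Theta=\Gamma^2\sum_{n,m}\frac{\widehat k_{nm}}{N_n}\,{}_2Y_{nm}
\end{equation}
recovers the tide from the horizon. Since $\Gamma^2$ is quadratic in $\zeta$,
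each $\Q_{lm}$ depends only on the $\widehat k_{nm}$ with $|n-l|\le2$.

\subsection{Nonlinear response}

For axisymmetric tides, Eq.~\eqref{eq:main} gives exactly
\begin{equation}\label{eq:nonlinear}
 \widehat k_{n0}=N_n\oint\frac{{}_2Y_{n0}\,\Theta}{\Gamma(\Gamma-4r_+\Theta)}\,
 d\zeta\,d\phi
 =N_n\sum_{j\ge1}(4r_+)^{j-1}\oint\frac{{}_2Y_{n0}\,\Theta^j}{\Gamma^{j+1}}\,
 d\zeta\,d\phi .
\end{equation}
The series converges if $4r_+|\Theta|<|\Gamma|$ on the horizon. Its $j$th term
gives the Love numbers of order $j$. Each of these is the integral of a
polynomial divided by a power of $\Gamma$, and is therefore elementary.

By Theorem~\ref{thm:exact}, a prescribed analytic tide admits a regular
horizon exactly when $\re\Theta<1/4$ on the segment. This places no
restriction on the magnetic part. At the poles, where $\Theta=0$, the
response is exactly linear in the tide:
\begin{equation}
 \widehat\Psi_2(\zeta=\pm1)=\pm\frac{\sigma\,\E'(\pm\sigma)}{(r_+\mp ia)^2}.
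\end{equation}

As an example, let the environment have constant complex curvature
$\Psi_2=Q$ on its axis. Then $\Theta=\frac12Q\sigma^2(1-\zeta^2)$, and the black
hole exists if and only if $2\sigma^2\,\re Q<1$. For $a=0$,
\begin{equation}
 \widehat\Psi_2\triangleq QP_2+\frac{12}{7}M^2Q^2\,(P_2-P_4)+O(Q^3).
\end{equation}
A purely magnetic tide thus changes the shape of the horizon at second
order.

\subsection{The approach to extremality}

The geometry of an extremal axisymmetric vacuum horizon is necessarily that
of Kerr \cite{LewPaw}. Our formula shows how this rigidity sets in. Let
$\mathcal K$ be the maximum of $|\Psi_2|$ on the axis segment of the
environment. From $\E''=4\Psi_2$ and $\E(\pm\sigma)=1$ we obtain
$|\Theta|\le\frac12\mathcal K\sigma^2(1-\zeta^2)$. We also have
$|\Gamma|\ge r_+$. For $2\mathcal K\sigma^2<1$, Parseval's identity applied to
Eq.~\eqref{eq:nonlinear} gives
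\begin{equation}
 \bigg(\sum_{n\ge2}\frac{|\widehat k_{n0}|^2}{N_n^2}\bigg)^{1/2}
 \le\sqrt{\frac{8\pi}{15}}\;
 \frac{\mathcal K\,(M^2-a^2)}{r_+^2\,\big[1-2\mathcal K(M^2-a^2)\big]} .
\end{equation}
The example above attains the rate $M^2-a^2$, and it saturates the bound at
linear order when $a=0$. The parameter that controls the nonlinearity is
$\mathcal K(M^2-a^2)$ rather than $\mathcal KM^2$. A nearly extremal horizon
therefore responds linearly even to a strong axisymmetric tide.

Non-axisymmetric tides behave differently. As $\sigma\to0$,
\begin{equation}
 c^l\,\Pi_{lm}\longrightarrow\frac{(2iam)^l}{l!},
\end{equation}
so their linear response has a non-zero limit. The same contrast is known
for aligned and misaligned magnetic fields \cite{BJ}.

\section{Conclusion}

We have extended the surficial Love numbers of Ref.~\cite{RBK} to all
subextremal spins and, in axisymmetry, to all orders in the tide. The
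axisymmetric solution includes the near horizon metric, and it covers every
analytic Killing horizon with $\kappa>0$ and $8\pi|J|<A$.

Three limitations remain. First, beyond linear order the tidal moments rest
on a definition, namely the soliton splitting. We have shown that it is
unique up to the changes \eqref{eq:gauge} and that it agrees with the static
and linear definitions. Other nonlinear definitions would reparametrize the
$\Q_{l0}$. Second, non-axisymmetric tides have been treated only at first
order. Third, the tides are stationary. A non-axisymmetric tide that
corotates with the horizon can also leave it isolated, but its radial
function is no longer a polynomial, and we have not computed its response.

\appendix

\section{Notation, conventions and some basic formulae}\label{app:conv}

The signature and the Newman--Penrose conventions are those of
Ref.~\cite{RBK}, except that $\kappa$ always denotes the surface gravity. The
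symbol $\triangleq$ marks equality on the horizon.

\begin{itemize}
\item \emph{Angular operators.} We use
$\L_s=\partial_\theta-i\csc\theta\,\partial_\phi+s\cot\theta$ and, on spin weight
two, $\bar\eth^2=\L_1\L_2$. The harmonics are orthonormal on the unit sphere,
with $\bar\eth^2{}_2Y_{lm}=N_lY_{lm}$ and
${}_{\pm2}Y_{l0}=(1-\zeta^2)Y_{l0}''/N_l$.

\item \emph{The Kerr horizon.} The Hartle--Hawking tetrad is the Kinnersley
tetrad with $\ell^a$ multiplied, and $n^a$ divided, by
$\Delta_K/[2(r^2+a^2)]$. The azimuth $\phi$ is the ingoing one, and it agrees
with the Boyer--Lindquist azimuth at infinity. On the horizon,
$D=\partial_v+\Omega\partial_\phi$, $\epsilon=\kappa/2$, $\lambda=0$ and
\[
 \pi=\frac{ia\sin\theta}{\sqrt2\,\Gamma^2},\qquad
 \bar\beta=\frac{\cot\theta}{2\sqrt2\,\Gamma},\qquad \alpha=\pi-\bar\beta .
\]
On stationary functions, $\bar\delta=\L_0/(\sqrt2\,\Gamma)$.

\item \emph{Potentials on the horizon.} For $V$ tangent to a cross-section,
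$dK_B(\ell,V)=-V(G_{\ell B})=0$. The same holds for $\star dK_B$, since the dual
rotates $V$ by a right angle. So $H_{\ell B}$ is constant. We orient spacetime
so that $\partial_\zeta\,\im H_{\varphi B}=R^2\,dK_B(\ell,n)$. Since
$d\ell(\ell,n)=-2\kappa$ and $d\varphi(\ell,n)=-2\varphi^a\omega_a$, this gives
$z=\kappa R^2\zeta$ and $H_{\varphi\varphi}=\Z$.

\item \emph{Potentials on the axis.} There $K_2=0$, so $H_{2B}$ is constant. The
2-form $\frac12\star dK_2$ is, up to sign, the area form $\eta$ of the totally
geodesic plane formed by the axis. Hence $dz=\pm\iota_{K_1}\eta$, and that plane
has the metric $-(\re\E)dt^2+dz^2/\re\E$. By axisymmetry, $dK_1+i\star dK_1$ is
$\pm\E'$ times the parallel form $\eta+i\star\eta$. The Killing identity relates
its derivative to the self-dual Weyl tensor, so $\E''$ is a universal multiple of
$\Psi_2$. The Schwarzschild solution fixes the multiple to be $4$.
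\end{itemize}

\section{The conformal factor}\label{app:W}

Let $V=U^\sharp$, so that $V_\xi=(U_{\bar\xi})^\sharp$ and $V_\xi(B-\xi)=0$. Both
$U_\xi$ and $V_\xi$ have rank one and trace $\frac12$. Computing $\det B_\xi$ from
$B=U+V$ and from $B=z+iG\varepsilon$ gives $\det G_\xi=\tr(V_\xi U_\xi)$.
Equation~\eqref{eq:W} becomes
\begin{equation}
 \partial_\xi\ln W=-\frac{2\,\tr(V_\xi U_\xi)}{\xi-\bar\xi}.
\end{equation}
Equation~\eqref{eq:CB} and its adjugate can be written as
\begin{subequations}
\begin{align}
 (\xi-C^\sharp)(\xi-C)&=\xi^2-\sigma^2+C^\sharp(B-\xi)+(B-\xi)C,\\
 (\xi+C)(\xi+C^\sharp)&=\xi^2-\sigma^2+C(B-\bar\xi)+(B-\bar\xi)C^\sharp .
\end{align}
\end{subequations}
Equation~\eqref{eq:Utilde} gives
$\widetilde V_\xi=(\xi-C^\sharp)^{-1}V_\xi(\xi-C^\sharp)$. With the first identity,
\begin{equation}
 \tr(\widetilde V_\xi\widetilde U_\xi)
 =\frac{\tr\big[V_\xi U_\xi(\xi+C)(\xi+C^\sharp)\big]}{\xi^2-\sigma^2}.
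\end{equation}
The rank one projector $P=(B-\bar\xi)/(\xi-\bar\xi)$ obeys $PU_\xi=U_\xi$ and
$V_\xi P=V_\xi$. Hence $PV_\xi U_\xi=\frac12U_\xi$ and $V_\xi U_\xi P=\frac12V_\xi$.
The second identity then yields
\begin{equation}\label{eq:Wratio}
 \partial_\xi\ln\frac{\widetilde W}{W}
 =-\frac{\tr(U_\xi C+V_\xi C^\sharp)}{\xi^2-\sigma^2}.
\end{equation}
On the other hand, the linear system gives
\begin{equation}
 \partial_\xi\ln\det\Lambda=-\frac{\tr(U_\xi C)+\xi/2}{\xi^2-\sigma^2},\qquad
 \partial_\xi\ln\overline{\det\Lambda}
 =-\frac{\tr(V_\xi C^\sharp)+\xi/2}{\xi^2-\sigma^2}.
\end{equation}
Adding these to $\partial_\xi\ln|\xi^2-\sigma^2|=\xi/(\xi^2-\sigma^2)$ reproduces
Eq.~\eqref{eq:Wratio}. This proves the last formula in
Eq.~\eqref{eq:transform}.

\end{document}
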